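\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\C{{\bf C}}
\def\P{{\bf P}}
\def\g{{\bf g}}
\def\tX{\widetilde{X}}
\def\db{\bar\partial}
\def\rk{\mathop{\rm rank}}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\head}[1]{\par\vspace{2mm}\noindent{\bf #1: }}
\newcommand{\done}{\hfill$\Box$\par\vspace{2mm}}

\begin{document}

\begin{center}
{\LARGE The Orbifold Cup Product as a Cocycle\\[4pt] of Thom Classes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\tableofcontents

\section{Introduction}

An almost complex orbifold comes with a family of twisted sectors, built from the fixed-point sets of its local groups. Chen and Ruan \cite{CR} defined a product on the cohomology of these sectors by means of an obstruction bundle $E$. Their main theorem says that the result is a graded ring, once the sector of $g$ is shifted in degree by a rational number $2\iota(g)$. The hard part is associativity.

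This article gives a short proof of that theorem. To multiply a class on the fixed set $V^g$ by a class on $V^h$, one restricts both to $V^{g,h}=V^g\cap V^h$, multiplies by the Euler class of $E_{g,h}$, and pushes forward to $V^{gh}$. We treat the last two operations as one. It is multiplication by the Thom class of
$$F_{g,h}=E_{g,h}\oplus N_{g,h},$$
where $N_{g,h}$ is the normal bundle of $V^{g,h}$ in $V^{gh}$. The rank of $F_{g,h}$ is the coboundary $\iota(g)+\iota(h)-\iota(gh)$. The two bracketings of a triple product are therefore given by two injections of one normal bundle into bundles of equal rank. Two such injections differ by an isomorphism, and associativity follows.

Let us place this among the earlier proofs. For nonabelian local groups, all those known to us have two steps. The first applies the excess intersection formula \cite{Q}, extended to fiber products of orbifolds where necessary \cite{CR,ARZ}. The second proves an identity between obstruction bundles and excess bundles. That identity was obtained by degenerating curves in \cite{CR,FG,AGV}, and from a formula for $E$ in rational $K$-theory in \cite{JKK,EJK}. The simplest treatment, and the closest to ours, is Hepworth's \cite{He}. He reduces the second step to a dimension count, and refers to \cite{CR} for the first step and for the rank of $E$.

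Two of our ingredients are borrowed. Lemma 3.2.1 is a relative form of Hepworth's observation that a linear functor on representations is determined by its dimensions. The idea of writing the product with Thom forms is due to Chen and Hu \cite{CH}. They attach a formal fractional Thom form $t(g)$ to each sector of an abelian orbifold, and our form $\tau_{g,h}$ is their $t(g)t(h)/t(gh)$. Kaufmann \cite{K} and Hu and Wang \cite{HW} developed this formalism beyond the abelian case, and the $K$-theory class of $F$ appears in \cite{JKK,EJK}. Our contribution is a direct proof that $\tau$ is a cocycle, which simplifies the argument in two ways. (i) The excess intersection formula, the excess bundles and the identity involving them all drop out. (ii) Orbifold fiber products and the calculus of Gysin maps give way to one change of variables in a chart.

The proof of the main theorem (Theorem 4.1.2) occupies Sections 4.2 and 4.3. It assumes only Poincar\'e duality, the basic properties of Thom forms, and Riemann--Roch on $\P^1$. The orbifold need not be compact, reduced or a global quotient. Section 4.4, which is not needed for the main theorem, carries the same argument over to Dolbeault cohomology, a case left to the reader in \cite{CR}.

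\section{Recollections on Orbifolds}

Throughout, $X$ is an almost complex orbifold of complex dimension $n$, with almost complex structure $J$ and a fixed Hermitian metric. In a chart $(V,G)$, we take $V$ to be a ball on which the finite group $G$ acts linearly. For $\g=(g_1,\dots,g_l)\in G^l$, the common fixed set of the $g_i$ is denoted by $V^\g$.

\head{Definition 2.1}{\it The $l$-multi-sector $\tX_l$ is the orbifold with charts $(\bigsqcup_{\g\in G^l}V^\g,\,G)$, where $a\in G$ maps $V^\g$ to $V^{a\g a^{-1}}$. We put $\tX=\tX_1$ and call its components sectors.}

\vspace{2mm}

Each $\tX_l$ is almost complex, hence oriented, and it is proper over $X$. A form $\alpha$ on $\tX_l$ is given in a chart by forms $\alpha_\g$ on $V^\g$ with $a^*\alpha_{a\g a^{-1}}=\alpha_\g$. If $\alpha$ has compact support over that chart, then
$$\int_{\tX_l}\alpha=\frac1{|G|}\sum_{\g\in G^l}\int_{V^\g}\alpha_\g.\leqno(2.1)$$
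Collecting conjugate tuples gives the charts $(V^\g,C(\g))$ and the weights $1/|C(\g)|$ of \cite{CR}, where $C(\g)$ is the centralizer. We omit wedge signs, as well as pull-backs by inclusions and bundle projections.

A {\it Thom form} of a complex orbifold bundle $F$ of rank $r$ is a closed $2r$-form on its total space, with compact vertical support, whose integral over each fiber in a chart is $1$. Pull-backs and isomorphisms of bundles preserve this property, and a product $\Theta\times\Theta'$ of Thom forms is a Thom form of the direct sum.

We use two standard facts \cite[\S\S5, 6, 12]{BT}. They hold for orbifolds as for manifolds, because the underlying Poincar\'e lemmas survive averaging over a finite group (cf.\ \cite{S}).
\begin{itemize}
\item[(P)] On an oriented orbifold $Y$, integration identifies $H^*(Y)$ with the dual of $H^*_c(Y)$.
\item[(T)] Thom forms exist, and any two differ by $d\xi$, where $\xi$ has compact vertical support. The restriction $e(F)$ of a Thom form to the zero section represents the Euler class.
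\end{itemize}

\section{Orbifold Cohomology Groups and Natural Bundles}

\subsection{Degree shifting and the pairing}

Let $g$ act with finite order on a complex vector space $W$, with eigenvalues $e^{2\pi i\theta_j}$, $0\le\theta_j<1$. Put $\iota_W(g)=\sum_j\theta_j$. Then
$$\iota_W(g)+\iota_W(g^{-1})=\dim W-\dim W^g.\leqno(3.1.1)$$
Taking for $W$ the tangent space of $X$ gives a locally constant function $\iota$ on $\tX$.

\head{Definition 3.1.1}{\it $H^*_{orb}(X)$ is the de Rham cohomology $H^*(\tX)$, where a class $\alpha$ of ordinary degree $|\alpha|$ on the sector of $g$ has degree $\deg\alpha=|\alpha|+2\iota(g)$. For compactly supported $\gamma$, the Poincar\'e pairing is
$$\la\alpha,\gamma\ra=\int_{\tX}\alpha\,I^*\gamma,\qquad (I^*\gamma)_g=\gamma_{g^{-1}}.$$}

A class may be nonzero on infinitely many sectors. By (P), the pairing identifies $H^*_{orb}(X)$ with the dual of $H^*_c(\tX)$.

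\subsection{Natural bundles}

Let $\Gamma$ be a finite group. A {\it linear functor} is a functor from finite-dimensional complex representations of $\Gamma$ to finite-dimensional complex vector spaces which is $\C$-linear on morphisms. A linear functor for a subgroup gives one for $\Gamma$ by restriction. The basic examples are $W\mapsto W^\g$ and
$$N_\g(W)=W^{g_1\cdots g_l}\ominus W^\g.$$
Here $\ominus$ is the orthogonal complement for an invariant inner product. The choice of inner product is immaterial, since the orthogonal projection onto $W^\g$ is the average over the group $\la\g\ra$ generated by the $g_i$.

A change of chart on $\tX_l$ takes $\g$ to a tuple $\g'$. It induces the isomorphism $\la\g\ra\to\la\g'\ra$ with $g_i\mapsto g_i'$, and its differential is equivariant. So on each component of $\tX_l$ the pull-back of $TX$ is a bundle of representations of a single group $\Gamma=\la\g\ra$. Applying a linear functor to its fibers and transition maps gives an orbifold bundle, which we denote by the same letter. Natural maps of functors give bundle maps. For instance, $N_\g$ is the normal bundle of $V^\g$ in $V^{g_1\cdots g_l}$.

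\head{Lemma 3.2.1}{\it Let $s:N\to F$ and $s':N\to F'$ be injective natural maps of linear functors, with $\dim F(W)=\dim F'(W)$ for all $W$. Then $s'=us$ for a natural isomorphism $u:F\to F'$. The case $N=0$ is allowed.}

\head{Proof}For each irreducible representation $W_i$, choose a linear isomorphism $u_i:F(W_i)\to F'(W_i)$ with $u_is=s'$. The natural decomposition $W=\bigoplus_iW_i\otimes{\rm Hom}_\Gamma(W_i,W)$ gives $F(W)=\bigoplus_iF(W_i)\otimes{\rm Hom}_\Gamma(W_i,W)$, and likewise for $F'$ and $N$, compatibly with $s$ and $s'$. Take $u=\bigoplus_iu_i\otimes1$.\done

\section{The Orbifold Cohomology Ring}

\subsection{Definition of the product}

Let $g,h$ generate a finite group $\Gamma$, and put $(g_1,g_2,g_3)=(g,h,(gh)^{-1})$. Let $\pi:\Sigma\to\P^1$ be the connected Galois cover with group $\Gamma$, unramified away from $0,1,\infty$, and with monodromies $g_1,g_2,g_3$ there. Above the $i$-th of these points lies a point whose stabilizer is generated by $g_i$. In a suitable local coordinate, $g_i$ acts as multiplication by $e^{2\pi\sqrt{-1}/m_i}$, where $m_i$ is its order. The {\it obstruction bundle} over $\tX_2$ is given by the linear functor
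$$E_{g,h}(W)=(H^{0,1}(\Sigma)\otimes W)^\Gamma.$$

\head{Definition 4.1.1 (\cite{CR})}{\it For forms $\alpha,\beta,\gamma$ on $\tX$, with $\gamma$ compactly supported, put
$$\la\alpha,\beta,\gamma\ra=\int_{\tX_2}\alpha_g\,\beta_h\,\gamma_{(gh)^{-1}}\,e(E_{g,h}).\leqno(4.1.1)$$
The orbifold cup product of $\alpha,\beta\in H^*_{orb}(X)$ is determined by
$$\la\alpha\cup_{orb}\beta,\gamma\ra=\la\alpha,\beta,\gamma\ra\quad\mbox{for all }\gamma\in H^*_c(\tX).\leqno(4.1.2)$$}

\head{Theorem 4.1.2 (\cite[Theorem 4.1.5]{CR})}{\it For every almost complex orbifold $X$, the product $\cup_{orb}$ maps $H^p_{orb}(X)\times H^q_{orb}(X)$ to $H^{p+q}_{orb}(X)$. Moreover:
\begin{enumerate}
\item It is associative, and $1\in H^0(X)$ is a unit.
\item If $X$ is closed and $\deg\alpha+\deg\beta=2n$, then $\int_X\alpha\cup_{orb}\beta=\la\alpha,\beta\ra$.
\item It does not change when $J$ is deformed.
\item If all the numbers $\iota(g)$ are integers, the grading is integral and $\alpha\cup_{orb}\beta=(-1)^{\deg\alpha\deg\beta}\beta\cup_{orb}\alpha$.
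\item On the nontwisted sector $H^*(X)$ it is the ordinary cup product.
\end{enumerate}}

When $J$ is integrable, $H^{*,*}_{orb}(X)$ is the Dolbeault cohomology of $\tX$, shifted by $(\iota,\iota)$. The product is again defined by (4.1.2), with $e(E)$ the top Chern form of a Chern connection. For closed $X$ the pairing is nondegenerate \cite{Ba}. For noncompact $X$ there may be {\it null} classes, which pair to zero with every compactly supported class. Then (4.1.2) defines the product only modulo null classes, and the next theorem is to be read accordingly.

\head{Theorem 4.1.3 (\cite[Theorem 4.1.7]{CR})}{\it For every complex orbifold $X$, the product on $H^{*,*}_{orb}(X)$ preserves the bigrading and has properties 1, 2, 4 and 5. If $X$ is closed and K\"ahler, the Hodge decomposition identifies it with the product on $H^*_{orb}(X)\otimes\C$, and under this identification it does not change when $J$ is deformed.}

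\vspace{2mm}

Deformation invariance is listed in \cite{CR} without qualification. It needs some identification of the groups in order to have a meaning, since Hodge numbers can jump in a non-K\"ahler family.

\subsection{The product as multiplication by a Thom form}

Put $F_{g,h}=E_{g,h}\oplus N_{g,h}$. The following classical computation (cf.\ \cite{CR,FG}) is our only use of $\Sigma$.

\head{Proposition 4.2.1}{\it For every representation $W$ of $\Gamma=\la g,h\ra$,
$$\dim F_{g,h}(W)=\iota_W(g)+\iota_W(h)-\iota_W(gh).\leqno(4.2.1)$$}

\head{Proof}Let ${\cal W}=(\pi_*{\cal O}_\Sigma\otimes W)^\Gamma$ be the sheaf on $\P^1$ of equivariant holomorphic maps to $W$. Then $H^0({\cal W})=W^{g,h}$ and $H^1({\cal W})=E_{g,h}(W)$. Let $w$ be the local coordinate above the $i$-th branch point, and let $v_j$ be an eigenbasis for $g_i$ with eigenvalues $e^{2\pi\sqrt{-1}a_j/m_i}$, $0\le a_j<m_i$. The maps $w^{a_j}v_j$ form a local basis of $\cal W$. So the determinant of $\pi^*{\cal W}\to{\cal O}_\Sigma\otimes W$ vanishes to order $m_i\iota_W(g_i)$ at each of the $|\Gamma|/m_i$ points of that fiber. It has no zeros outside these three fibers. Hence $\deg{\cal W}=-\sum_i\iota_W(g_i)$, and Riemann--Roch gives
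$$\dim W^{g,h}-\dim E_{g,h}(W)=\dim W-\iota_W(g)-\iota_W(h)-\iota_W((gh)^{-1}).$$
Now apply (3.1.1) to $gh$.\done

\head{Proof of Theorem 4.1.2, apart from associativity}The component of $\tX_2$ containing $V^{g,h}$ contributes to $\alpha\cup_{orb}\beta$ a class on the sector of $gh$, of ordinary degree $|\alpha|+|\beta|+2\rk E_{g,h}+2\rk N_{g,h}$. By (4.2.1) its shifted degree is $\deg\alpha+\deg\beta$.

If one of $g$, $h$, $gh$ is $1$, then $E_{g,h}=0$ by (4.2.1) and (3.1.1). Thus $\la1,\alpha,\gamma\ra=\la\alpha,1,\gamma\ra=\la\alpha,\gamma\ra$, and $\la\alpha,\beta,1\ra=\la\alpha,\beta\ra$ for closed $X$. This gives the unit and property 2. The case $g=h=1$ gives property 5.

Along a path of almost complex structures, the orientations and the numbers $\iota(g)$ are constant, and the obstruction bundles form a bundle over $\tX_2\times[0,1]$. This gives property 3.

Finally, the automorphism $(g,h)\mapsto(ghg^{-1},g)$ of $\tX_2$ turns the integrand of $\la\beta,\alpha,\gamma\ra$ into $\beta_{ghg^{-1}}\,\alpha_g\,\gamma_{(gh)^{-1}}\,e(E_{ghg^{-1},g})$. Since $g$ fixes $V^{g,h}$ pointwise, $\beta_{ghg^{-1}}=\beta_h$ there. Also $E_{ghg^{-1},g}\cong E_{g,h}$, by (4.2.1) and Lemma 3.2.1. So $\la\beta,\alpha,\gamma\ra=(-1)^{|\alpha||\beta|}\la\alpha,\beta,\gamma\ra$, which gives property 4.\done

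Choose Thom forms $\Theta_E$ and $\Theta_N$ of the bundles $E=E_{g,h}$ and $N=N_{g,h}$ over $\tX_2$. Their product $\Theta_{g,h}$ is a Thom form of $F_{g,h}$, and its restriction to $N_{g,h}$ is
$$\tau_{g,h}=e(E_{g,h})\,\Theta_N.$$
The fiber integral of $\tau_{g,h}$ is $e(E_{g,h})$.

Since $V^{gh}$ is totally geodesic, the formula $\phi_t(y,v)=\exp_y(tv)$ sends $N_{g,h}$ to $V^{gh}$. Near any compact subset of $N$ it defines a map $\phi_t$ to $\tX$ for small $t\ge0$, which is a local diffeomorphism for small $t>0$. Let $\omega$ be a compactly supported form on $N$. If its support lies over one chart, then for small $t>0$ the map $\phi_t$ embeds a neighborhood of the support of each $\omega_{g,h}$ in $V^{gh}$. We transport $\omega_{g,h}$ by this embedding, extend by zero, and put
$$(\phi_{t*}\omega)_m=\sum_{gh=m}\phi_{t*}\omega_{g,h}.\leqno(4.2.2)$$
For general $\omega$ we use a partition of unity on $X$. By (2.1), the smooth form $\phi_{t*}\omega$ on $\tX$ is characterized by $\int_{\tX}(\phi_{t*}\omega)\,\eta=\int_N\omega\,\phi_t^*\eta$.

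\head{Lemma 4.2.2}{\it Let $X'\subset X$ be open and relatively compact, and let $\rho$ be a compactly supported function on $X$ equal to $1$ near $\overline{X'}$. For closed forms $\alpha,\beta$, put $\omega=\rho\,\alpha_g\beta_h\tau_{g,h}$. Then $\phi_{t*}\omega$ represents $\alpha\cup_{orb}\beta$ over $X'$ for all small $t>0$.}

\head{Proof}For small $t$, the image under $\phi_t$ of the support of $d\omega$ lies outside $X'$. So $\phi_{t*}\omega$ is closed over $X'$. For the same reason, if $\eta$ is closed with compact support over $X'$, Stokes' theorem shows that $\la\phi_{t*}\omega,\eta\ra=\int_N\omega\,\phi_t^*I^*\eta$ is independent of $t$. At $t=0$ the last integral is $\la\alpha,\beta,\eta\ra$, by integration along the fibers. Now apply (P) over $X'$.\done

\subsection{Proof of associativity}

Consider a triple $(g,h,k)$. The chain $W^{g,h,k}\subset W^{gh,k}\subset W^{ghk}$ gives
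$$N_{g,h,k}=N'\oplus N_{gh,k},\qquad N'(W)=W^{gh,k}\ominus W^{g,h,k}.$$
The orthogonal projection $q:W^{gh}\to N_{g,h}(W)$ is injective on $N'(W)$, because $W^{gh,k}\cap W^{g,h}=W^{g,h,k}$. We obtain a natural injection
$$s=q\oplus{\rm id}:\ N_{g,h,k}\longrightarrow N_{g,h}\oplus N_{gh,k}\subset F_{g,h}\oplus F_{gh,k}.$$
In the same way, the chain $W^{g,h,k}\subset W^{g,hk}\subset W^{ghk}$ gives a natural injection
$$s':\ N_{g,h,k}\longrightarrow N_{h,k}\oplus N_{g,hk}\subset F_{h,k}\oplus F_{g,hk}.$$
On the total space of $N_{g,h,k}\to\tX_3$, define
$$\tau_{g,h}\tau_{gh,k}=s^*(\Theta_{g,h}\times\Theta_{gh,k}),\qquad
\tau_{h,k}\tau_{g,hk}=s'^*(\Theta_{h,k}\times\Theta_{g,hk}).$$

\head{Cocycle Lemma 4.3.1}{\it The forms $\tau_{g,h}\tau_{gh,k}$ and $\tau_{h,k}\tau_{g,hk}$ differ by the differential of a form with compact vertical support.}

\head{Proof}By (4.2.1), the targets of $s$ and $s'$ both have dimension
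$$\iota_W(g)+\iota_W(h)+\iota_W(k)-\iota_W(ghk).$$
So $s'=us$ for an isomorphism $u$, by Lemma 3.2.1. Now $\Theta_{g,h}\times\Theta_{gh,k}$ and $u^*(\Theta_{h,k}\times\Theta_{g,hk})$ are Thom forms of the same bundle. Apply (T) and pull back by $s$. As $s$ is injective, vertical supports remain compact.\done

\head{Proposition 4.3.2}{\it Let $\alpha,\beta,\gamma,\delta$ be closed forms on $\tX$, with $\delta$ compactly supported. Then
\begin{align*}
\la\alpha\cup_{orb}\beta,\gamma,\delta\ra&=\int_{N_{g,h,k}}\alpha_g\,\beta_h\,\gamma_k\,\delta_{(ghk)^{-1}}\,\tau_{g,h}\tau_{gh,k},\\
\la\alpha,\beta\cup_{orb}\gamma,\delta\ra&=\int_{N_{g,h,k}}\alpha_g\,\beta_h\,\gamma_k\,\delta_{(ghk)^{-1}}\,\tau_{h,k}\tau_{g,hk},
\end{align*}
the integrals being taken over the total space of $N_{g,h,k}\to\tX_3$.}

\head{Proof}Choose $X'$ so that $\delta$ is supported over it. By Lemma 4.2.2, the first left-hand side is the limit of $\la\phi_{t*}\omega,\gamma,\delta\ra$ as $t\to0$. This expression is linear in $\rho$, so in computing the limit we may replace $\rho$ by a function supported in one chart. Then (2.1) and (4.2.2) give
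$$\la\phi_{t*}\omega,\gamma,\delta\ra=\frac1{|G|}\sum_{g,h,k\in G}\int_{V^{gh,k}}(\phi_{t*}\omega_{g,h})\,b,
\qquad b=\gamma_k\,\delta_{(ghk)^{-1}}\,e(E_{gh,k}).$$

Fix $g,h,k$. Choose linear coordinates $(y,z)$ on $V^{gh}$ in which $V^{g,h}=\{z=0\}$ and $V^{gh,k}$ is a coordinate subspace. Taking $dz$ as fiber coordinate, we may use $(y,z)$ on $N_{g,h}$ as well. There the equations of $V^{gh,k}$ cut out the bundle $q(N')$ over $V^{g,h,k}$. Put $\lambda_t(y,z)=(y,tz)$. Since $\phi_t(y,z)=(y+O(t),\,tz+O(t^2))$,
$$\psi_t=\lambda_t^{-1}\phi_t\quad\mbox{extends smoothly to $t=0$, with }\psi_0={\rm id}.\leqno(4.3.1)$$
Hence $\psi_{t*}\omega_{g,h}\to\omega_{g,h}$ uniformly, with supports in a fixed compact set. Also $\lambda_t^*b$ converges on compact sets to the pull-back of $b|_{V^{g,h,k}}$. Changing variables by $\lambda_t$, we get
$$\int_{V^{gh,k}}(\phi_{t*}\omega_{g,h})\,b=\int_{q(N')}(\psi_{t*}\omega_{g,h})\,\lambda_t^*b
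\ \longrightarrow\ \int_{N'}\rho\,\alpha_g\beta_h\gamma_k\delta_{(ghk)^{-1}}\,(q^*\tau_{g,h})\,e(E_{gh,k}).$$
Now $e(E_{gh,k})$ is the fiber integral of $\tau_{gh,k}$. So the limit is the integral of $\rho\,\alpha_g\beta_h\gamma_k\delta_{(ghk)^{-1}}\,\tau_{g,h}\tau_{gh,k}$ over $N'\oplus N_{gh,k}=N_{g,h,k}$. Sum over $g,h,k$ and over the charts. Since the original $\rho$ equals $1$ on the support of $\delta$, we obtain the first formula from (2.1).

For the second formula, apply Lemma 4.2.2 to $\beta,\gamma$ and use the subspaces $V^{h,k}$ and $V^{g,hk}$ of $V^{hk}$. No signs occur, because Thom forms have even degree.\done

By Lemma 4.3.1 and Stokes' theorem, the two integrals in Proposition 4.3.2 are equal. Thus
$$\la(\alpha\cup_{orb}\beta)\cup_{orb}\gamma,\delta\ra=\la\alpha\cup_{orb}(\beta\cup_{orb}\gamma),\delta\ra$$
for every $\delta\in H^*_c(\tX)$. By (P) the product is associative, and Theorem 4.1.2 is proved.\done

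\subsection{The Dolbeault case}

Now let $J$ be integrable, and take the charts to be complex linear. Natural bundles and natural maps are then holomorphic. We need substitutes for (T) and, since $\phi_t$ is not holomorphic, for Lemma 4.2.2. Both come from the usual smoothing of currents. Recall that Dolbeault cohomology can be computed with currents \cite[Chapter 3, \S1]{GH}.

\head{Lemma 4.4.1}{\it Let $T$ be a current on a complex orbifold with $\db T$ smooth, and let $C$ be a compact set. There is a compactly supported current $S$ such that $T-\db S$ is smooth near $C$ and wherever $T$ is smooth.

The same holds for families indexed by small $t\ge0$, if the complex structures $J_t$ have local holomorphic coordinates depending smoothly on $t$. Here families of currents are continuous in $t$, and ``smooth'' includes continuity in $t$ in the $C^\infty$ topology.}

\head{Proof}In coordinates, let $K$ be convolution with the Bochner--Martinelli kernel. For a compactly supported current $A$ we have $A=\db KA+K\db A$, and $KA$ is smooth wherever $A$ is \cite[Chapter 3, \S1]{GH}. Take an invariant cut-off function $f$ in a chart, and let $S$ be the average of $fK(fT)$ over the local group. Then $T-\db S$ is smooth wherever $T$ is. In the interior of $\{f=1\}$ it equals the average of $K\db(fT)$, so it is smooth there too. Finitely many such steps cover $C$. Each step preserves continuity in $t$.\done

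Let $F\to Y$ be a holomorphic orbifold bundle of rank $r$. A {\it Dolbeault Thom form} is a $\db$-closed $(r,r)$-form on $F$ with compact vertical support and fiber integral $1$, which is invariant under the scalar action of $S^1$. Holomorphic pull-backs, isomorphisms and products preserve this notion. The construction below is of a known kind; see \cite{HL,ABST}.

\head{Lemma 4.4.2}{\it (a) There is a Dolbeault Thom form, supported in the unit disc bundle, whose restriction to $Y$ is the top Chern form of a given Hermitian metric.

(b) Every Dolbeault Thom form $\Theta$ satisfies $[Y]-\Theta=\db S$. Here $[Y]$ is the current of integration over the zero section, and $S$ is supported in any closed disc bundle containing the support of $\Theta$.}

\head{Proof}(a) Pull $F$ and its Chern connection $\nabla$ back to the total space, and let $v$ be the tautological section. Let $\chi$ be a smooth function of $x=|v|^2$ which is $0$ near $x=0$ and $1$ for $x\ge1$. Let $R$ be the curvature of
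$$\nabla'=\nabla-\frac{\chi}{x}\,\nabla v\otimes v^*.$$
The form $\det(\frac i{2\pi}R)$ is closed and $S^1$-invariant. It is the top Chern form near $Y$, and it vanishes for $x\ge1$ because $\nabla'v=0$ there. Since $\nabla v$ has type $(1,0)$, the curvature $R$ has no $(0,2)$-part. So the $(r,r)$-component $\Theta$ of the determinant is $\db$-closed.

On a fiber $\C^r$, $r>0$, we have $R_{jl}=dz_j\wedge\theta_l$, where $\theta_l$ has $(0,1)$-part $\db(\chi\bar z_l/x)$. Hence on the fiber
$$\Theta=r!\,\Big(\frac i{2\pi}\Big)^r\prod_jdz_j\wedge\db(\chi\bar z_j/x)=\frac{r!}{\pi^r}\,\chi^{r-1}\chi'\,x^{1-r}\,d{\rm vol},$$
whose integral is $\int_0^\infty(\chi^r)'dx=1$.

(b) Let $\kappa$ be the current on $\C$ equal to $d\zeta/(2\pi i\zeta)$ on the unit disc and to $0$ outside. Then $\db\kappa$ is the Dirac measure at $0$ minus the invariant probability measure on the unit circle. Let $S$ be the push-forward of $\kappa\times\Theta$ by scalar multiplication $\C\times F\to F$, which is holomorphic. In $\db S$, the Dirac measure contributes $[Y]$ because the fiber integral is $1$. The circle contributes $-\Theta$ by invariance.\done

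By Lemmas 4.4.2(b) and 4.4.1, over any relatively compact open subset of $Y$ two Dolbeault Thom forms differ by $\db\xi$, with $\xi$ smooth and of compact vertical support. This replaces (T). We now define $\tau_{g,h}$ using the forms in Lemma 4.4.2(a).

Let $\alpha,\beta$ be $\db$-closed forms of pure type. Through the pairing, $\gamma\mapsto\la\alpha,\beta,\gamma\ra$ is a $\db$-closed current on $\tX$. Its class satisfies (4.1.2), and we take it as $\alpha\cup_{orb}\beta$. If $\alpha$ is null, so is this class. Indeed, for $\db$-closed $\gamma$ the number $\la\alpha,\beta,\gamma\ra$ is the pairing of $\alpha$ with a compactly supported $\db$-closed current, which Lemma 4.4.1 replaces by a smooth form. The same holds for $\beta$.

\head{Lemma 4.4.3}{\it Let $X'\subset X$ be open and relatively compact. For small $t\ge0$ there are forms $\omega_t$ on $N$, continuous in $t$ in the $C^\infty$ topology and supported in a fixed compact set, with the following properties over $X'$: $\omega_0=\alpha_g\beta_h\tau_{g,h}$, and $\phi_{t*}\omega_t$ represents $\alpha\cup_{orb}\beta$ for $t>0$.}

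\head{Proof}We use a form of the deformation to the normal cone. Work on the disc bundle $\{|v|<2\}\subset N$ over a relatively compact neighborhood of $\overline{X'}$, shrinking that neighborhood at each use of Lemma 4.4.1. All currents below have compact vertical support in this disc bundle.

Put $J_t=\phi_t^*J$ for $t>0$, and let $J_0$ be the complex structure of $N$. Take the coordinates $(y,z)$ in (4.3.1) to be complex linear. Then the maps $\psi_t$ are $J_t$-holomorphic coordinates. They depend smoothly on $t\ge0$ and fix the zero section pointwise. So the current $T$ of integration against $\alpha_g\beta_h\,e(E_{g,h})$ over the zero section is $\db_t$-closed and of one fixed type for every $J_t$. Moreover $\phi_{t*}T$ is the current defining $\alpha\cup_{orb}\beta$.

Lemma 4.4.1 gives a smooth family $\omega_t=T-\db_tS_t$. By Lemmas 4.4.2(b) and 4.4.1, $\alpha_g\beta_h\tau_{g,h}-\omega_0=\db_0\xi$ for a smooth form $\xi$ of pure type. Let $\xi_t$ be the component of $\xi$ of that type for $J_t$, and add $\db_t\xi_t$ to $\omega_t$. Now $\omega_0$ is as required. Since $\phi_t$ is $J_t$-holomorphic, $\phi_{t*}\omega_t-\phi_{t*}T$ is $\db$-exact over $X'$. Finally, multiply $\omega_t$ by a cut-off function equal to $1$ near $\overline{X'}$.\done

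\head{Proof of Theorem 4.1.3}The limit in Proposition 4.3.2 is unchanged when $\omega$ is replaced by $\omega_t$, since $\psi_{t*}\omega_t\to\omega_0$ uniformly. Lemma 4.3.1 holds over $X'$ with $\db$ in place of $d$. Associativity follows as before.

The product raises the type of $\alpha_g\beta_h$ by $(\rk F_{g,h},\rk F_{g,h})$, so it preserves the bigrading by (4.2.1). The unit and properties 2, 4 and 5 are proved as in Section 4.2.

If $X$ is closed and K\"ahler, so is every sector, and each Dolbeault class has a $d$-closed representative of pure type \cite{Ba}. On such representatives the two theories have the same pairing and the same integral (4.1.1). So the products agree, and deformation invariance follows from Theorem 4.1.2.\done

\section{An Example}

Let $X=\C/{\bf Z}_m$, and let $g,h$ act on $W=\C$ by $e^{2\pi ia}$ and $e^{2\pi ib}$, with $0\le a,b<1$. Then $\dim F_{g,h}(W)=\lfloor a+b\rfloor$ is the carry in addition modulo $1$. When $a+b=1$, the line $F_{g,h}$ is a normal direction and $\tau_{g,h}$ is its Thom form. When $a+b>1$, it is an obstruction and $\tau_{g,h}$ is its Euler form.

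Take $m=3$ and let $g,h,k$ correspond to $\frac13,\frac23,\frac23$. Then $N_{g,h,k}=0$ and
$$F_{g,h}\oplus F_{gh,k}=N_{g,h},\qquad F_{h,k}\oplus F_{g,hk}=E_{h,k},$$
both of rank one. The same line is a normal direction for one bracketing and an obstruction for the other. An argument that follows $E$ alone needs an excess bundle to account for this. For $F$ the two sides already agree.

\section{Concluding Remarks}

The cokernel of $s$ is the sum of $E_{g,h}$, $E_{gh,k}$ and the excess bundle given by $W^{gh}/(W^{g,h}+W^{gh,k})$. Carrying out the fiber integrations in Proposition 4.3.2 would therefore lead back to the excess intersection formula and to the bundle identity of \cite{CR,He}. The saving in our proof comes from comparing the two integrands before integrating.

The proof of associativity uses only that $E_{g,h}$ is a linear functor and that $\dim(E_{g,h}\oplus N_{g,h})(W)$ is an additive $2$-cocycle in $(g,h)$ for each $W$. It applies without change to any other family of linear functors with this property.

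\end{document}
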